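# Steady States of Almost All Polynomial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles moving in $\mathbb R^d$ are joined by anharmonic polynomial springs along an arbitrary connected graph, and at least one of them is coupled to a Langevin heat bath. Suppose the springs have a common degree, no smaller than that of the pinning. We prove that, unless their leading coefficients lie on an algebraic hypersurface, the network has a unique steady state and converges to it exponentially fast, at all temperatures. No condition is placed on the shape of the graph or on the position of the baths. Different degrees are allowed if the springs become softer away from the baths. The key step is a nonlinear Hautus test: a homogeneous network has a complex motion that is invisible from the baths if and only if it has an invisible complex normal mode.

## 1. Introduction

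Let $\mathcal G=(\mathcal V,\mathcal E)$ be a finite connected graph whose vertices are particles and whose edges are springs. The particles of a non-empty set $\mathcal V_*$ are in contact with heat baths, possibly at different temperatures. Does the system settle into a steady state? For chains whose springs are at least as stiff as the pinning, the answer is yes [8, 7, 20, 3]. On a general graph there are two obstacles: the noise must reach every particle, and the energy must find its way back to the baths.

Cuneo and Eckmann [5] overcame the first obstacle for almost all polynomial springs on any connected graph, when the motion is one-dimensional. This gives uniqueness. They did not treat existence, and they left generic springs in higher dimension as an open problem.

Existence and exponential convergence were later proved by Cuneo, Eckmann, Hairer and Rey-Bellet [6] under a topological condition. Starting from $\mathcal V_*$, one must be able to exhaust $\mathcal V$ by repeatedly adding a particle that is the only remaining neighbor of a particle already reached. With one bath, this allows only a chain, and an $L\times L$ grid needs at least $L$ baths. Without this condition, the existence results known to us concern harmonic networks and their perturbations by slowly growing forces [10, 19].

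We remove the topological condition. Theorem 2.4 gives existence, uniqueness and exponential convergence on **every connected graph, for every non-empty set of baths and in every dimension**, for almost all springs of the admissible degrees.

The difficulty is that the network might oscillate at high energy while the forces on the bath particles cancel at all times. No energy would then be dissipated. The equations of motion cannot be solved, so it is not obvious how to exclude such motions by choosing finitely many coefficients. We proceed in two steps.

- (a) If the high-energy dynamics has such a motion, then it has one of the form $q(t)=\varphi(t)c$, with $c$ a fixed complex vector (Theorem 4.1).
- (b) The vector $c$ solves an overdetermined algebraic system, which has no solution for generic springs (Proposition 4.2).

Step (a) also yields a criterion that can be tested on a given network (Theorem 2.5). Sect. 8 applies it to examples, including identical springs with random masses.

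## 2. The system

Each particle $v$ has mass $m_v>0$, position $q_v\in\mathbb R^d$ and momentum $p_v\in\mathbb R^d$. The Hamiltonian is
$$H(q,p)=\sum_v\frac{|p_v|^2}{2m_v}+\Phi(q),\qquad \Phi(q)=\sum_vU_v(q_v)+\sum_eV_e(\delta q_e).$$
Here each edge $e=\{u,v\}$ is given an arbitrary orientation, and $\delta q_e=q_u-q_v$. We also write $V_e(\delta q_e)=V_{uv}(q_u-q_v)=V_{vu}(q_v-q_u)$. The dynamics is
$$dq_v=\frac{p_v}{m_v}\,dt,\qquad dp_v=-\nabla_v\Phi\,dt-\gamma_vp_v\,dt+\sqrt{2\gamma_vm_vT_v}\,dw_v. \tag{2.1}$$
The $w_v$ are independent Wiener processes. We have $\gamma_v,T_v>0$ on $\mathcal V_*$ and $\gamma_v=0$ elsewhere. We write $x=(q,p)$, $P_t$ for the semigroup, and $T_{\max}$ for the largest temperature.

The *leading part* $V^\infty$ of a polynomial $V$ is its homogeneous part of highest degree. We call $V$ *confining* if it has even degree at least 2 and $V^\infty>0$ on $\mathbb R^d\setminus\{0\}$. Convexity is not required.

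**Assumption 2.1.**

1. Each $V_e$ is a confining polynomial, of degree $\ell_e$. Each $U_v$ is zero or a confining polynomial, and not all of them are zero.
2. The largest degree $k$ of the $U_v$ satisfies $k\le\ell_e$ for all $e$.
3. Each spring $e$ is linked to $\mathcal V_*$ by a path, possibly empty, of springs of degree at least $\ell_e$.

The last item is automatic when all springs have the same degree. The assumption is in force unless stated otherwise.

All potentials are bounded below and $\mathcal G$ is connected. Hence on $\{H\le E\}$, for $E\ge1$,
$$|p_v|\le CE^{1/2},\qquad|\delta q_e|\le CE^{1/\ell_e},\qquad|q_v|\le CE^{1/k}, \tag{2.2}$$
and a potential of degree $\ell$ exerts a force of size at most $CE^{1-1/\ell}$. In particular, $H$ has compact sublevel sets and $e^{-H}$ is integrable. The drift of $H$ is bounded above, so solutions of (2.1) are global.

At high energy, each degree has its own time scale, on which the stiffer springs look rigid. We call the numbers $\ell_e$ and $k$ the *levels*.

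**Definition 2.2.** Let $\ell$ be a level. An *$\ell$-cluster* is a connected component of the graph on $\mathcal V$ formed by the springs of degree greater than $\ell$. Let $R_\ell$ be the set of particles linked to $\mathcal V_*$ by a path, possibly empty, of springs of degree at least $\ell$. The *limit network* $\mathcal G_\ell$ is defined as follows.

- Its particles are the $\ell$-clusters contained in $R_\ell$, each with its total mass.
- Its bath particles are the clusters that meet $\mathcal V_*$.
- Its potential $W_\ell$ is the sum of the leading parts of all $V_e$ and $U_v$ of degree exactly $\ell$, evaluated with the members of each cluster at a common position.

Thus $W_\ell$ is homogeneous of degree $\ell$. The graph $\mathcal G_\ell$ may have multiple edges, and each of its components contains a bath particle. By Assumption 2.1, $R_k=\mathcal V$, and
$$\text{every spring of degree at least }\ell\text{ has both ends in }R_\ell. \tag{2.3}$$
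If all springs have degree $\ell$, then $\mathcal G_\ell$ is the original network with only the terms of degree $\ell$ kept. If also $k<\ell$, then $\mathcal G_k$ is a single bath particle.

**Definition 2.3.** Consider a limit network with potential $W$ and mass matrix $M$. A *dark mode* is a non-zero complex configuration $c$ such that, for some $\lambda\in\mathbb C$,
$$\nabla W(c)=\lambda Mc,\qquad c_b=0\ \text{ for every bath particle }b. \tag{2.4}$$

The first equation is imposed at the bath particles too, where it says that the forces cancel.

For an invariant measure $\mu$, the mean heat flux into the bath at $b$ is
$$J_b=\gamma_b\big(\mu(|p_b|^2/m_b)-d\,T_b\big).$$

**Theorem 2.4.** *Fix the connected graph, the non-empty set $\mathcal V_*$, the dimension, the masses, the pinning potentials, and even degrees $\ell_e\ge4$ compatible with Assumption 2.1. There is a non-zero real polynomial $\Delta$ in the coefficients of the leading parts $V_e^\infty$ with the following property. If the $V_e$ are confining and $\Delta\ne0$, then for all positive $\gamma_b$ and $T_b$:*

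*(i) There is exactly one invariant probability measure $\mu$, and it has a smooth density.*

*(ii) For each $0<\theta<1/T_{\max}$ we have $\mu(e^{\theta H})<\infty$, and there are $C,c>0$ such that*
$$\sup_{|g|\le e^{\theta H}}|P_tg(x)-\mu(g)|\le Ce^{-ct}e^{\theta H(x)}\qquad\text{for all }x\text{ and all }t\ge0.$$

*(iii) If the temperatures are not all equal, the entropy production $\sum_bJ_b/T_b$ is strictly positive.*

The conclusions therefore hold for an open dense set of confining springs whose complement has Lebesgue measure zero. The lower-order terms are arbitrary.

To state the criterion behind this theorem, let $X_0$ be the drift of (2.1), viewed as a vector field. Following [5], let $\mathcal M$ be the smallest Lie algebra of vector fields that contains the components of $\partial_{p_b}$ for $b\in\mathcal V_*$ and is closed under $[\,\cdot\,,X_0]$ and under multiplication by smooth functions. *Hörmander's condition* says that $\mathcal M$ spans the tangent space at every point.

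**Theorem 2.5.** *If no limit network has a dark mode, then (2.1) has an invariant probability measure. If Hörmander's condition also holds, then (i) and (ii) hold.*

## 3. Strategy

Sect. 4 contains the main idea. It shows that a limit network without dark modes cannot move while its bath particles stand still, and that generic springs have no dark modes.

Sect. 5 deduces that the energy of the true network is bounded as long as the bath particles move little. This makes $e^{\theta H}$ a Lyapunov function.

Sect. 6 proves Hörmander's condition for generic springs in any dimension. Sect. 7 combines these facts by standard probabilistic arguments.

## 4. Dark motions and dark modes

Fix a limit network, with potential $W$ of even degree $\ell$. A *dark motion* is a non-constant, possibly complex, solution of
$$My''=-\nabla W(y) \tag{4.1}$$
on a time interval, along which $y_b$ is constant for every bath particle $b$.

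**Theorem 4.1.** *A limit network has a dark motion if and only if it has a dark mode.*

*Proof.* If $c$ is a dark mode, take a non-constant solution of $\varphi''=-\lambda\varphi^{\ell-1}$. Then $\varphi(t)c$ is a dark motion.

Conversely, assume that there is no dark mode. On the complex phase space, with points $z=(y,u)$, the flow of (4.1) is generated by
$$X(y,u)=\big(u,\,-M^{-1}\nabla W(y)\big).$$
The scaling $\sigma_t(y,u)=(ty,t^{\ell/2}u)$, $t\in\mathbb C^*$, is generated by $D(y,u)=(y,\tfrac\ell2u)$. It maps $X$ to a constant multiple of itself.

Let $y_*$ be the vector of bath coordinates. Its successive time derivatives are the polynomial maps $g_j=X^jy_*$, which satisfy
$$g_j\circ\sigma_t=t^{1+j(\ell/2-1)}g_j.$$
For a complex vector $a$, define the algebraic set
$$Z_a=\{z:\ g_0(z)=a,\ \ g_j(z)=0\text{ for all }j\ge1\}.$$

*Step 1: $Z_0=\{0\}$.* Solutions are analytic in time, so $Z_0$ is the set of initial conditions for which $y_*$ vanishes identically. It is therefore invariant under the local complex flow of $X$. It is also invariant under scaling.

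If $Z_0\ne\{0\}$, Lemma A.1 gives a non-zero $z=(y,u)\in Z_0$ and $\nu\in\mathbb C$ with $X(z)=\nu D(z)$. This reads
$$u=\nu y,\qquad\nabla W(y)=-\tfrac\ell2\nu^2My.$$
We have $y\ne0$ because $z\ne0$, and $y_*=0$. So $y$ is a dark mode, contrary to our assumption.

*Step 2: every $Z_a$ is finite.* Suppose $z_n\in Z_a$ and $|z_n|\to\infty$. There are positive $t_n\to0$ with $|\sigma_{t_n}z_n|=1$. Since $\sigma_{t_n}z_n\in Z_{t_na}$, any limit point is a non-zero element of $Z_0$. This is impossible, so $Z_a$ is bounded. A bounded complex algebraic set is finite.

A solution with $y_*\equiv a$ stays in $Z_a$, so it is constant. ∎

**Proposition 4.2.** *Fix the graph, the bath particles, the masses and the pinning of a limit network. The spring potentials for which it has a dark mode lie in the zero set of a non-zero polynomial.*

*Proof.* A dark mode restricts to a dark mode of some connected component. So we may assume that the network is connected, and we choose one bath particle $b$. In this proof $V_e$ and $U_v$ denote the homogeneous potentials of the limit network. Let $\mathcal P$ be the complex vector space of all families $\mathbf V=(V_e)$ of forms of degree $\ell$.

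We sort dark modes by their set $I$ of unstretched springs. Let $n_I$ be the number of components of the graph in which only the springs of $I$ are kept. The space
$$L_I=\{c:\ c_b=0,\ \ \delta c_e=0\text{ for }e\in I\}$$
has dimension $r=d(n_I-1)$. We may assume $r>0$. Let $\Gamma_I$ be the constructible set of triples $(c,\lambda,\mathbf V)$ such that
$$c\in L_I\setminus\{0\},\qquad\delta c_e\ne0\ \text{ for }e\notin I,\qquad\nabla W(c)=\lambda Mc.$$
We bound its dimension in two steps.

First, sum the last equation over all particles. The spring forces cancel, leaving
$$\sum_v\nabla U_v(c_v)=\lambda\sum_vm_vc_v.$$
This condition does not involve $\mathbf V$. It is non-trivial on $L_I\times\mathbb C$, because the masses are positive and so $\sum_vm_vc_v$ does not vanish identically on $L_I$. Hence $(c,\lambda)$ ranges over a set of dimension at most $r$.

Second, fix $(c,\lambda)$. The equation is then affine in $\mathbf V$, and we claim that its linear part has rank at least $r$. For $\xi\ne0$ the map $V\mapsto\nabla V(\xi)$ is onto. Indeed, take linear forms $\phi,\psi$ with $\phi(\xi)=1$. The differential of $\phi^{\ell-1}\psi$ at $\xi$ is $\psi+(\ell-1)\psi(\xi)\phi$, an invertible linear function of $\psi$. So the forces in the springs outside $I$ can be prescribed independently. By connectedness, some $n_I-1$ of these springs form a forest. The forces in a forest are determined by the total forces they exert on the particles, as one sees by removing leaves. This proves the claim.

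Consequently
$$\dim\Gamma_I\le r+(\dim\mathcal P-r)=\dim\mathcal P.$$
The set $\Gamma_I$ is invariant under $(c,\lambda)\mapsto(tc,t^{\ell-2}\lambda)$, so every non-empty fiber of the projection $\Gamma_I\to\mathcal P$ has positive dimension. The image thus has dimension less than $\dim\mathcal P$. There are finitely many sets $I$, and the proposition follows. ∎

## 5. Dissipation at high energy

The next statement is deterministic. In its application, $f$ is the time integral of the friction and the noise.

**Proposition 5.1.** *Assume that no limit network has a dark mode. For every $K$ there is $E(K)<\infty$ with the following property. Let $(q,p)$ be continuous on $[0,1]$ and satisfy*
$$\dot q_v=p_v/m_v,\qquad p(t)=p(0)-\int_0^t\nabla\Phi(q(s))\,ds+f(t).$$
*If $|f(t)|\le K$ and $|q_b(t)-q_b(0)|\le K$ for all $t\in[0,1]$ and $b\in\mathcal V_*$, then $H\le E(K)$ on $[0,1]$.*

*Proof.* Otherwise there is a sequence of such trajectories whose maximal energies $E$ tend to infinity. Let $t_0$ be a time at which the maximum is attained. We omit the index of the sequence and pass to subsequences freely. The bounds (2.2) hold throughout $[0,1]$.

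Fix a level $\ell$. For each particle $A$ of $\mathcal G_\ell$, let $M_A$ be its mass and $Q_A$ its center of mass. The cluster $A$ is connected by springs of degree greater than $\ell$, so uniformly in time,
$$|q_v-Q_A|=o(E^{1/\ell})\qquad(v\in A). \tag{5.1}$$

If $\ell=k$, put $a_A=0$. If $\ell>k$, choose one original particle in each component of $\mathcal G_\ell$, and let $a_A$ be the position at time $t_0$ of the particle chosen in the component of $A$. Define
$$y_A(s)=E^{-1/\ell}\Big(Q_A\big(t_0\pm E^{1/\ell-1/2}s\big)-a_A\Big),\qquad0\le s\le\tfrac12.$$
The sign is chosen so that the times lie in $[0,1]$. By (2.2), $y(0)$ is bounded, and $y_A'=\pm E^{-1/2}\dot Q_A$ is uniformly bounded.

Sum the equations of motion over $A$. The potentials of degree greater than $\ell$ are springs inside clusters, so their forces cancel. The potentials of degree less than $\ell$ exert forces $o(E^{1-1/\ell})$. For those of degree $\ell$ we use (2.3) and (5.1). We obtain, uniformly in $s$,
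$$M_A\big(y_A'(s)-y_A'(0)\big)=-\int_0^s\nabla_AW_\ell(y(s'))\,ds'+o(1).$$
The term $f$ contributes only $O(E^{-1/2})$ here. Along a subsequence, $(y,y')$ therefore converges uniformly to a real solution of (4.1).

If $A$ meets $\mathcal V_*$, then the limit of $y_A$ is constant, by the hypothesis and (5.1). By Theorem 4.1 the whole limit is constant. Its velocity and $\nabla W_\ell$ therefore vanish, and $W_\ell$ vanishes too by Euler's identity. At time $t_0$, this means:

- every particle $A$ of $\mathcal G_\ell$ has $\dot Q_A=o(E^{1/2})$;
- the potentials of degree $\ell$ have total energy $o(E)$.

We apply this to each level in turn. The only other potentials are pinning potentials of degree less than $k$, and they are $o(E)$ by (2.2). So $\Phi=o(E)$ at time $t_0$.

Finally, given $v\in\mathcal V$, let $\ell$ be the largest level with $v\in R_\ell$. By (2.3), no spring of degree greater than $\ell$ touches $v$. Thus $\{v\}$ is a particle of $\mathcal G_\ell$, and $p_v(t_0)=o(E^{1/2})$. We conclude that $H=o(E)$ at time $t_0$, a contradiction. ∎

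The passage to a Lyapunov function follows Rey-Bellet and Thomas [20].

**Corollary 5.2.** *Assume that no limit network has a dark mode. Let $0<\theta<1/T_{\max}$ and $\Psi=e^{\theta H}$. There is a constant $C$ such that*
$$P_t\Psi\le e^{Ct}\Psi,\qquad P_1\Psi\le\tfrac12\Psi+C.$$

*Proof.* Put $c_0=d\sum_b\gamma_bT_b$ and $F_t=\int_0^t\sum_b\gamma_b|p_b|^2/m_b\,ds$. By Itô's formula,
$$H(x_t)=H(x)+c_0t-F_t+N_t,$$
where $N$ is a local martingale with $\langle N\rangle_t\le2T_{\max}F_t$. Choose $r>1$ with $r\theta T_{\max}<1$. Then
$$e^{\theta(N_t-F_t)}\le\Big(e^{r\theta N_t-r^2\theta^2\langle N\rangle_t/2}\Big)^{1/r}e^{-\theta(1-r\theta T_{\max})F_t}.$$
The expression in large parentheses has mean at most 1. Hölder's inequality gives, for some $c>0$,
$$P_t\Psi(x)\le e^{\theta c_0t}\,\Psi(x)\,\big(\mathbb E_xe^{-cF_t}\big)^{1-1/r}. \tag{5.2}$$
This proves the first bound.

If $F_1\le K$ and $\sup_{t\le1}|w(t)|\le K$, the trajectory satisfies the hypotheses of Proposition 5.1 with a constant $K'$ that does not depend on $x$. So for $H(x)>E(K')$,
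$$\mathbb E_xe^{-cF_1}\le e^{-cK}+\mathbb P\Big(\sup_{t\le1}|w(t)|>K\Big).$$
Since $K$ is arbitrary, (5.2) shows that $P_1\Psi/\Psi\to0$ as $H\to\infty$. The second bound follows. ∎

## 6. Controlling a network in any dimension

In this section the pinning potentials may be any smooth functions, and the springs any polynomials of degree at least 3. As in [5], a particle $v$ is *controllable* if all components of $\partial_{q_v}$ and $\partial_{p_v}$ lie in $\mathcal M$. We also follow [5] in passing from a controllable particle to its neighbors. The use of leading parts to produce constant vector fields goes back to [18].

**Proposition 6.1.** *Suppose that for every particle $c$ and every degree $\ell$ there is $\xi\in\mathbb R^d$ such that the matrices*
$$A_v=m_v^{-1}\nabla^2V_{cv}^\infty(\xi),\qquad v\text{ joined to }c\text{ by a spring of degree }\ell,$$
*are invertible and have pairwise disjoint spectra. Then every particle is controllable, so Hörmander's condition holds.*

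*Proof.* For constant vectors $u_v$, commuting with $X_0$ and removing the friction terms, which lie in $\mathcal M$, shows that
$$\sum_vm_vu_v\cdot\partial_{p_v}\in\mathcal M\quad\Longrightarrow\quad\sum_vu_v\cdot\partial_{q_v}\in\mathcal M. \tag{6.1}$$
In particular, the bath particles are controllable.

Let $c$ be controllable, and let $\mathcal T$ be the set of its neighbors not yet known to be controllable. Let $\mathcal D\subset\mathcal T$ consist of those whose spring to $c$ has the largest degree, say $\ell$. For $\eta\in\mathbb R^d$, take $[\eta\cdot\partial_{q_c},X_0]$ and remove its components along the particles known to be controllable. This gives
$$Y_\eta=\sum_{v\in\mathcal T}\big(\nabla^2V_{cv}(q_c-q_v)\,\eta\big)\cdot\partial_{p_v}\in\mathcal M.$$

Let $S$ be the space of $u\in(\mathbb R^d)^{\mathcal D}$ with $\sum_vm_vu_v\cdot\partial_{p_v}\in\mathcal M$. Commuting $Y_\eta$ with $\xi\cdot\partial_{q_c}$ a total of $\ell-2$ times shows that $(A_v\eta)_{v\in\mathcal D}\in S$.

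Now let $u\in S$. Commute $Y_\xi$ with $\xi\cdot\partial_{q_c}$ a total of $\ell-3$ times, and then once with $\sum_vu_v\cdot\partial_{q_v}$, which is in $\mathcal M$ by (6.1). The result is
$$\pm(\ell-2)!\sum_{v\in\mathcal D}m_v(A_vu_v)\cdot\partial_{p_v}.$$
So $S$ is invariant under $\bigoplus_vA_v$. As the spectra are disjoint, the projection on each summand is a polynomial in this matrix. Hence $S$ contains the vector equal to $A_v\eta$ at $v$ and to zero elsewhere. Since $A_v$ is invertible and $\eta$ is arbitrary, each $v\in\mathcal D$ is controllable.

Repeating the argument with $\mathcal T\setminus\mathcal D$, we reach all neighbors of $c$. The graph is connected, so we reach every particle. ∎

**Remark 6.2.** For even degrees, the hypothesis holds outside an algebraic hypersurface. Fix $\xi\ne0$, and multiply together the determinants of the $A_v$ and the pairwise resultants of their characteristic polynomials, over all $c$ and $\ell$. This is a polynomial in the leading coefficients. It is non-zero at $V_e^\infty(x)=a_e|x|^{\ell_e}$ when the $a_e>0$ have widely different sizes.

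**Remark 6.3.** The proof does not need $\gamma_b>0$. It applies unchanged with $X_0$ replaced by the Hamiltonian vector field $X_H$ and $\mathcal V_*$ replaced by any single particle.

## 7. The steady state

Under Hörmander's condition, $P_t$ has a density $\varrho_t(x,y)$ that is smooth in $(x,y)$ for $t>0$, and every invariant probability measure has a smooth density [16, 6]. By Scheffé's lemma, $P_t$ then maps bounded measurable functions to continuous ones. The next lemma uses Hairer's idea [12] of comparing with equal temperatures.

**Lemma 7.1.** *Assume Hörmander's condition. For every compact set $\mathcal K$ there are $n\in\mathbb N$, $\varepsilon>0$ and a probability measure $\nu$ with $P_n(x,\cdot)\ge\varepsilon\nu$ for all $x\in\mathcal K$.*

*Proof.* Let $O$ be open and non-empty. The noise in (2.1) is additive, so the continuous forcing paths that drive $x$ into $O$ at time $n$ form an open set. The law of the forcing has full support. Hence $P_n(x,O)>0$ if and only if such a path exists, and this does not depend on the temperatures.

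Take all temperatures equal to 1 for a moment. The Gibbs measure $\pi\propto e^{-H}dx$ is then invariant. Let $h(x)$ be the probability, starting from $x$, of visiting $O$ at infinitely many integer times. Since $h=P_1h$, the function $h$ is continuous. By Lévy's zero-one law, $h(x_n)$ converges almost surely to 0 or 1. By stationarity, $h\in\{0,1\}$ $\pi$-almost everywhere, so $h$ is constant by continuity. Poincaré recurrence gives $h=1$. Thus, at any temperatures,
$$\text{for each }x\text{ and each such }O\text{ there is }n\ge1\text{ with }P_n(x,O)>0. \tag{7.1}$$

Let $\bar x=(\bar q,0)$, where $\bar q$ minimizes $\Phi$. Choose $\bar y$, balls $O\ni\bar x$ and $O'\ni\bar y$, and $\delta>0$ such that $\varrho_1\ge\delta$ on $O\times O'$. Zero forcing fixes $\bar x$, so the open set $O_1=\{x\in O:P_1(x,O)>0\}$ is not empty. By (7.1), $P_j(\bar y,O_1)>0$ for some $j$. It follows that $P_n(\cdot,O)>0$ on $O$ for $n=j+1$ and $n=j+2$. The set of $n$ with this property is closed under addition, so it contains all large integers.

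By (7.1), finitely many of the open sets $\{P_n(\cdot,O)>0\}$ cover $\mathcal K$. For large $n$, the continuous function $P_n(\cdot,O)$ is therefore positive on $\mathcal K$. One more time step proves the lemma, with $\nu$ uniform on $O'$. ∎

We use Harris' theorem in the following form [14, Theorem 1.2]. Let $P$ be a Markov kernel and $\Psi\ge1$ a function with $P\Psi\le a\Psi+C_1$, where $a<1$. Suppose that $P(x,\cdot)\ge\varepsilon\nu$ on $\{\Psi\le R\}$ for some $R>2C_1/(1-a)$. Then $P$ has a unique invariant probability measure $\mu$, and $\mu(\Psi)<\infty$. Moreover, there are $C_2$ and $\kappa<1$ such that $|P^jg-\mu(g)|\le C_2\kappa^j\Psi$ whenever $|g|\le\Psi$.

*Proof of Theorem 2.5.* By Corollary 5.2, $\sup_tP_t\Psi(x)<\infty$. Solutions depend continuously on their initial condition, so the Krylov–Bogoliubov argument gives an invariant probability measure.

Now assume Hörmander's condition. For every $n\ge1$ we have $P_n\Psi\le\frac12\Psi+2C$. Apply Lemma 7.1 to $\{\Psi\le8C+1\}$, and then Harris' theorem to $P_n$. This gives (i), and it gives (ii) at multiples of $n$. The bound $P_t\Psi\le e^{Ct}\Psi$ covers the intermediate times. ∎

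*Proof of Theorem 2.4.* Multiply the polynomial of Remark 6.2 by those of Proposition 4.2, one for each level. Let $\Delta$ be the squared modulus of the product, as a polynomial in the real coefficients. If $\Delta\ne0$, Theorem 2.5 gives (i) and (ii).

For (iii) we adapt the argument of [9]. Let $\mathcal L$ be the generator and $\varrho$ the density of $\mu$. Take $\psi\in C_c^\infty(0,\infty)$ with $0\le\psi\le1$, and define $\phi$ by $\phi''(s)=\psi(s)/s$ and $\phi(0)=\phi'(0)=0$. Then $0\le\phi(s)\le C_\psi s$ and $0\le s\phi'(s)-\phi(s)\le s$. From $\mathcal L^*\varrho=0$ we get
$$\mathcal L^*\phi(\varrho)=\phi''(\varrho)\sum_b\gamma_bm_bT_b|\nabla_{p_b}\varrho|^2-d\sum_b\gamma_b\,\big(\varrho\phi'(\varrho)-\phi(\varrho)\big).$$
Integrate this against a smooth cutoff $\chi(H/R)$. The functions $\mathcal L\chi(H/R)$ are uniformly bounded and tend to zero pointwise as $R\to\infty$. Letting $R\to\infty$ and then $\psi\uparrow1$ gives
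$$\sum_b\gamma_bm_bT_b\int_{\varrho>0}\frac{|\nabla_{p_b}\varrho|^2}{\varrho}\le d\sum_b\gamma_b.$$
In particular $p_b\cdot\nabla_{p_b}\varrho$ is integrable, with integral $-d$. Expanding the square, we find
$$\sum_b\gamma_bm_bT_b\int_{\varrho>0}\frac1\varrho\Big|\nabla_{p_b}\varrho+\frac{p_b\varrho}{m_bT_b}\Big|^2\le\sum_b\frac{J_b}{T_b}.$$

Suppose the right side is not positive. Then $\nabla_{p_b}(\varrho e^{H/T_b})=0$ for every $b$. This also holds at the zeros of $\varrho$, since they are minima. The bath terms of $\mathcal L^*\varrho$ therefore vanish, and $X_H\varrho=0$. So $\varrho e^{H/T_b}$ is annihilated by $X_H$ and $\partial_{p_b}$, and it is constant by Remark 6.3. As this holds for each $b$, all temperatures are equal. ∎

## 8. Examples

**Example 8.1.** Take a box in $\mathbb Z^3$, with particles moving in $\mathbb R^3$, quartic springs and harmonic pinning. Attach a hot bath to one particle and a cold bath to another. For almost all confining springs, Theorem 2.4 gives an exponentially attracting steady state. Energy balance gives $\sum_bJ_b=0$, so by (iii) a non-zero current flows from the hot bath to the cold one.

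**Example 8.2.** Let $d=1$ and let all springs have the same degree. If a solution of (2.4) vanishes at a particle and at all its neighbors but one, it vanishes at that neighbor too. So the topological condition of [6] excludes dark modes, whatever the coefficients.

**Example 8.3.** Consider a star in dimension one, with a bath at the center, unit masses and harmonic pinning. Let the spring to leaf $v$ have leading part $a_vx^4/4$. Then (2.4) reads $a_vc_v^3=\lambda c_v$ and $\sum_va_vc_v^3=0$. A dark mode exists exactly when
$$\sum_v\epsilon_va_v^{-1/2}=0\qquad\text{for some }\epsilon_v\in\{-1,0,1\},\text{ not all zero}.$$
For $(a_v)=(1,\frac14,\frac19)$ the springs are pairwise inequivalent in the sense of [5], so Hörmander's condition holds. Yet there is a real dark mode, because $1+2=3$. Thus Hörmander's condition does not exclude dark motions.

The springs may also be identical, with the genericity carried by the masses.

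**Proposition 8.4.** *Let $d=1$ and let all springs have the same degree $\ell\ge4$. Suppose that $W_\ell$ has no non-zero complex critical point that vanishes on $\mathcal V_*$. Then (i)–(iii) hold for all masses outside an algebraic hypersurface. The hypothesis on $W_\ell$ holds in both of the following cases:*

- *$\mathcal G$ is a tree and $k<\ell$;*
- *$\mathcal G$ is arbitrary and $U_v^\infty(q)=uq^\ell$ for all $v$, with $u$ outside a finite set.*

*Proof.* Write $V_e^\infty(x)=a_ex^\ell$. By hypothesis, a dark mode has $\lambda\ne0$, and we rescale it so that $\lambda=1$. Let $A$ be its support. Some particle $w\notin A$ is adjacent to $A$, and the equation at $w$ is
$$\sum_{v\in A,\ v\sim w}a_{vw}c_v^{\ell-1}=0.$$
So $c$ lies in a hypersurface of $\mathbb C^A$ that does not depend on the masses. On $A$ we have $m_v=\partial_vW_\ell(c)/c_v$. Hence $(m_v)_{v\in A}$ lies in a set of dimension less than $|A|$, and generic masses admit no dark mode. They also satisfy Proposition 6.1, which only asks that the $a_{cv}/m_v$ be distinct for each $c$. We conclude as for Theorem 2.4.

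On a tree with $k<\ell$, removing leaves shows that every critical point is a constant configuration. In the second case, the set of $u\in\mathbb C$ that admit a non-zero critical point is algebraic, by elimination theory. The equation at a particle where $|c_v|$ is largest gives $|u|\le2^{\ell-1}\sum_{e\ni v}a_e$. The set is bounded, hence finite. ∎

## 9. Limitations and extensions

The criterion of Theorem 2.5 is sufficient, and we do not claim that it is necessary. It excludes complex dark motions, whereas Proposition 5.1 only needs to exclude real ones. In particular, for $d\ge2$ it does not cover the rotation-invariant leading parts $a_e|x|^4$, whose gradients vanish at complex vectors with $x\cdot x=0$. Even real dark motions cannot always be removed within that family.

**Example 9.1.** Take the star of Example 8.3 with three leaves, now with $d=2$ and leading parts $a_v|x|^4/4$. If the numbers $a_v^{-1/2}$ satisfy the strict triangle inequalities, there are real vectors $c_v$ of these lengths with sum zero. They form a dark mode with $\lambda=1$, for an open set of $(a_v)$. A generic anisotropic perturbation, however small, removes all dark modes.

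Some restriction on the degrees is needed for exponential convergence. Hairer and Mattingly [13] showed that the spectral gap can disappear when the pinning is stiffer than the springs. We say nothing about existence outside Assumption 2.1, nor about how the constants depend on the size of the network.

The existence statement of Theorem 2.5 does not need the lower-order terms to be polynomial. Its proof works if each non-zero potential is a positive form of degree $\ell$ plus a smooth function with gradient $o(|x|^{\ell-1})$.

## 10. Comparison with other techniques

The Lyapunov function $e^{\theta H}$ and the rescaling at high energy are due to Rey-Bellet and Thomas [20], and were developed further in [3, 6]. There, dark motions are excluded one particle at a time: a particle at rest with a single unknown neighbor forces that neighbor to be at rest. This is where the topological condition enters. Those arguments also cover non-polynomial and non-generic potentials, so our results do not contain theirs. Undamped motions appear as well in Camanes' use of LaSalle's principle [2].

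For harmonic networks, the states from which the bath particles stay at the origin form an invariant linear subspace. If it is non-zero, it contains an eigenvector. This is the Hautus test [15]. For anharmonic networks, these states form an algebraic cone, and the existence of an eigenvector is replaced by Lemma A.1. The argument treats the whole network at once, which is why the shape of the graph no longer matters.

## A. Invariant cones

For equal weights, the following lemma says that an invariant subvariety of a foliation of projective space meets the singular set. This is a known fact about holomorphic foliations; see Jouanolou [17] and Coutinho and Pereira [4]. We prove the weighted version by Bott's vanishing argument [1].

Let $w_1,\dots,w_N$ be positive integers. Put $\sigma_tz=(t^{w_i}z_i)_i$ for $t\in\mathbb C^*$, and $D=\sum_iw_iz_i\partial_{z_i}$.

**Lemma A.1.** *Let $X$ be a polynomial vector field on $\mathbb C^N$ that each $\sigma_t$ maps to a constant multiple of itself. Let $Z$ be an algebraic set that contains a non-zero point and is invariant under the $\sigma_t$ and under the local complex flow of $X$. Then $X(z)\in\mathbb C\,D(z)$ for some $z\in Z\setminus\{0\}$.*

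*Proof.* Suppose not. Then $Z\setminus\{0\}$ lies in the open, scale-invariant set $\Omega$ where $X$ and $D$ are linearly independent. Both fields are tangent to $Z$ at its smooth points, so $\dim Z=m+1$ with $m\ge1$.

Let $w=\prod_iw_i$ and $r(z)=\big(\sum_i|z_i|^{2w/w_i}\big)^{1/(2w)}$. The Hermitian metric $\sum_ir^{-2w_i}|dz_i|^2$ is smooth away from 0 and invariant under the $\sigma_t$. On $\Omega$, let $\alpha$ be the $(1,0)$-form that vanishes on the orthogonal complement of $X$ and $D$ and satisfies
$$\alpha(D)=1,\qquad\alpha(X)=0.$$
It is smooth and scale-invariant. Because $X$ and $D$ are holomorphic,
$$\iota_X\bar\partial\alpha=-\bar\partial\big(\alpha(X)\big)=0,\qquad\iota_D\bar\partial\alpha=-\bar\partial\big(\alpha(D)\big)=0.$$
At a smooth point of $Z\setminus\{0\}$, the restriction of the $(1,1)$-form $\bar\partial\alpha$ to the tangent space thus has rank at most $m-1$. Therefore
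$$(\bar\partial\alpha)^m=0\quad\text{on the smooth part of }Z\setminus\{0\}. \tag{A.1}$$

The finite map $\Pi(\zeta)=(\zeta_i^{w_i})_i$ turns ordinary scaling into $\sigma_t$. So $\Pi^{-1}(Z)$ is an ordinary cone of dimension $m+1$. Let $Y\subset\mathbb P^{N-1}$ be an $m$-dimensional irreducible component of its projectivization.

The $(1,0)$-forms $\Pi^*\alpha$ and $\partial\log|\zeta|^2$ are both invariant under ordinary scaling, and both equal 1 on $\sum_i\zeta_i\partial_{\zeta_i}$. Their difference descends to a smooth $(1,0)$-form $\beta$ on a neighborhood of $Y$. Hence $\Pi^*\bar\partial\alpha$ descends to
$$\Theta=\Theta_0+\bar\partial\beta,$$
where $\Theta_0$ is a non-zero constant multiple of the Fubini–Study form. Since $\Pi$ is finite, it maps a dense open part of the cone over $Y$ into the smooth part of $Z$. By (A.1), $\int_Y\Theta^m=0$.

On the other hand,
$$\Theta^m-\Theta_0^m=\bar\partial\eta,\qquad\eta=\beta\wedge\sum_{i=0}^{m-1}\Theta^i\wedge\Theta_0^{m-1-i}.$$
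The form $\eta$ has type $(m,m-1)$, so $\bar\partial\eta=d\eta$ on $Y$. By Stokes' theorem for analytic varieties, an exact form that is smooth near a compact analytic variety has integral zero over it [11, Chap. 0, §2]. Thus
$$\int_Y\Theta^m=\int_Y\Theta_0^m.$$
The right side is a non-zero multiple of the volume of $Y$, a contradiction. ∎
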